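\documentclass[onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,cite,algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\kbar}{\bar{k}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Hhat}{\widehat{H}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\pe}{P_{\mathrm{e}}}
\newcommand{\polylog}{\operatorname{polylog}}

\title{The Exact Threshold for Learning Erd\H{o}s-R\'enyi \\ Random Graphs via Edge Detecting Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the non-adaptive recovery of a hidden graph from tests that reveal whether a chosen set of nodes spans an edge. For an Erd\H{o}s-R\'enyi graph with $n$ nodes, edge probability $q$, and $\kbar$ edges on average, $O(\kbar\log n)$ tests are known to suffice, but the optimal constant has remained unknown. We show that for every $q\le\frac12$ with $\kbar\to\infty$, the optimal number of tests is asymptotically
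\[
\min\bigg\{\binom n2,\ \max\Big\{\kbar\log_2\frac1q,\ \frac{\kbar\log_2\kbar}{\ln 2}\Big\}\bigg\}.
\]
This equals the threshold for group testing with arbitrary pools of node pairs, so the restriction to edge detecting queries costs nothing to first order. The analogous result holds for random hypergraphs of every fixed uniformity. Moreover, the threshold is attained by a decoder that runs in time $\kbar^{3.89}\polylog n$, which is sublinear for sufficiently sparse graphs.
\end{abstract}

\section{Introduction}

The edges of a network are often observable only through experiments on many nodes at once. In the model of \emph{edge detecting queries}, a test selects a set of nodes and returns one bit, which says whether some edge has all of its endpoints in the set. A standard example is mixing several chemicals and observing whether any two of them react \cite{BGK}.

If tests can depend on earlier outcomes, then the counting bound is essentially achievable \cite{Joh}. If all tests are fixed in advance, then the worst case over graphs with $k$ edges requires a number of tests roughly quadratic in $k$ \cite{AB}. Li, Fresacher, and Scarlett \cite{LFS} showed that Erd\H{o}s-R\'enyi graphs avoid this obstacle, and located the required number of non-adaptive tests up to a constant factor. In this paper, we determine that number to within a factor $1+o(1)$.

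\subsection{Related Work}

Suppose that the mean number of edges is $\kbar=\Theta(n^{2\theta})$ with $\theta\in(0,1)$. The best upper bound in \cite{LFS} is $2\eu\max\{\theta,1-\theta\}\kbar\ln n$ tests, attained by the DD decoder under i.i.d.\ Bernoulli testing. That bound is optimal among Bernoulli designs for $\theta\ge\frac12$, while for general designs \cite{LFS} gives the counting bound $\kbar\log_2\frac1q$.

Later work has concentrated on decoding time and on hypergraphs. With $O(\kbar\log n)$ tests, Ta and Scarlett \cite{TS} obtained decoding time $O(\kbar^{1+\delta}\log n)$, and Ta \cite{Ta} obtained $O(\kbar\log n)$. Neither work optimizes the constant in the number of tests. Austhof, Reyzin, and Tani \cite{ART} extended the Bernoulli analysis to uniform hypergraphs, and Pham and Ta \cite{PT} gave a faster decoder in the $3$-uniform case. To our knowledge, the DD constant of \cite{LFS} has not previously been improved.

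In standard group testing, the optimal constant is known. Johnson, Aldridge, and Scarlett \cite{JAS} showed that placing every item in nearly the same number of tests improves on Bernoulli testing. Coja-Oghlan, Gebhard, Hahn-Klimroth, and Loick \cite{CGHL} found the exact threshold and attained it by spatial coupling, and Bay, Price, and Scarlett \cite{BPS} extended it to all sparsity levels. The lower bounds of these works apply to our problem. Their designs do not, because they pool items freely, whereas the pairs covered by an edge detecting query must form a clique.

\subsection{Contributions}

We treat $r$-uniform hypergraphs for any fixed $r\ge1$, with graphs corresponding to $r=2$. Our main result, Theorem \ref{thm:main}, gives the following:
\begin{itemize}
\item We construct a non-adaptive design that matches the group testing lower bound for every $q\le\frac12$ with $\kbar\to\infty$. This gives the exact threshold over all designs and decoders.
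\item The decoder runs in time polynomial in $\kbar\log n$. Sharp constants with sublinear-time decoding were noted in \cite{LFS} to be open even for standard group testing. That problem is the case $r=1$ of our theorem, and we are not aware of an earlier solution.
\end{itemize}

\begin{table}[t]
\centering
\caption{Bounds for graphs with $\kbar=\Theta(n^{2\theta})$.}\label{tab:bounds}
\begin{tabular}{lll}
\toprule
Result & Tests divided by $\kbar\ln n$ & Decoding time\\
\midrule
Counting converse \cite{LFS} & $2(1-\theta)/\ln2$ & \\
Converse for Bernoulli designs \cite{LFS} & $2\eu\theta$ & \\
DD \cite{LFS} & $2\eu\max\{\theta,1-\theta\}$ & $O(n^2\kbar\log n)$\\
Affine splitting \cite{Ta} & large constant & $O(\kbar\log n)$\\
This paper (optimal) & $2\max\{(1-\theta)/\ln2,\ \theta/\ln^22\}$ & $\min\{n^2,\kbar^{3.89}\}\polylog n$\\
\bottomrule
\end{tabular}
\end{table}

Table \ref{tab:bounds} compares the bounds for graphs. Two consequences stand out:
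\begin{itemize}
\item For $\theta\le\frac{\ln2}{1+\ln2}\approx0.409$, we improve on DD by a factor $\eu\ln2\approx1.88$ and meet the counting bound. Adaptivity therefore gives no first-order gain in this range.
\item For $\theta\ge\frac12$, we improve on DD, and hence on every decoder under Bernoulli testing, by a factor $\eu\ln^22\approx1.31$. For the remaining values of $\theta$, the gain over DD lies between these two factors.
\end{itemize}

Several ingredients are borrowed. Tests based on finite planes were used for hidden matchings by Alon \emph{et al.}\ \cite{ABKRS}, and for random graphs by Ta \cite{Ta}, whose affine families are essentially dual to our rounds for $r=2$. The decoding pattern of a seed, a sweep with weighted scores, and a clean-up step comes from \cite{CGHL}. Splitting into induced subproblems appears in \cite{TS}, and coarse-to-fine decoding in \cite{PS,CN,TS}.

The main new ingredient is a form of spatial coupling that can be realized by cliques (Lemma \ref{lem:color}). We color pairs of node classes at random, and test only within cliques whose colors lie in a short interval. We apply this design to subproblems so small that the sweep makes only a bounded number of errors. This allows us to control the dependence between pairs that share a node.

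\section{Setup}\label{sec:setup}

Fix $r\ge1$, and let $N=\binom nr$. The hidden hypergraph $G=(V,E)$ has $n$ nodes, and each $r$-subset of $V$ is an edge independently with probability $q$. We write $\kbar=qN$. A test is a subset of $V$, and it is positive if and only if it contains an edge. All $t$ tests are chosen in advance, possibly at random. The decoder outputs $\widehat E$, and $\pe=\PP[\widehat E\ne E]$ is taken over both $G$ and the design.

As in \cite{TS,Ta}, decoding time is measured in the word-RAM model with random access to the stored design and outcomes. The time to generate the design is not counted. Limits are as $n\to\infty$, and implied constants may depend on $r$ and on the accuracy parameters.

\subsection{Sparsity Level}

We assume only that $q\le\frac12$ and $\kbar\to\infty$. Define
\begin{equation}\label{eq:tstar}
t^*=\max\Big\{\kbar\log_2\frac1q,\ \frac{\kbar\log_2\kbar}{\ln2}\Big\}
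=\frac{\kbar}{\ln2}\max\Big\{\ln\frac1q,\ \log_2\kbar\Big\}.
\end{equation}

\subsection{Affine Random Testing}

A \emph{round} on a node set $W$ with \emph{load} $x$ is the following batch of tests. Let $s$ be the least prime with $s^r\ge x/\ln2$, draw a uniformly random map $h:W\to\FF_s^r$, and test $h^{-1}(P)$ for every affine hyperplane $P\subseteq\FF_s^r$. All of our loads tend to infinity, so by the prime number theorem, a round has
\[
s+s^2+\dots+s^r=(1+o(1))\frac{x}{\ln2}
\]
tests. Different rounds use independent maps.

For $e\subseteq W$ with $1\le|e|\le r$, some hyperplane contains $h(e)$. Choose one by Gaussian elimination, using only the values of $h$ on $e$. We call the corresponding test $T(e)$ the \emph{own test} of $e$ in this round.

\begin{lemma}\label{lem:round}
Let $e$ be as above.
(a) If $f\not\subseteq e$, then $\PP[f\subseteq T(e)]\le1/s$.
(b) If no member of a family $H$ of subsets of $W$ is contained in $e$, then $T(e)$ contains no member of $H$ with probability at least $\prod_{f\in H}(1-s^{-|f\setminus e|})$.
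\end{lemma}
\begin{proof}
Given $h$ on $e$, the other nodes of $W$ belong to $T(e)$ independently with probability $1/s$. This gives (a). The events $\{f\not\subseteq T(e)\}$ are decreasing in these memberships, so Harris' inequality gives (b).
\end{proof}

\subsection{Typical Instances}\label{sec:typical}

Our subproblems arise by merging nodes, so they may contain a few edges with fewer than $r$ nodes. Let $W$ be partitioned into \emph{classes} indexed by $\ZZ_C$. The \emph{type} of a set of nodes is the set of classes that it meets. For $\tau\subseteq\ZZ_C$, let $W_\tau$ be the union of the classes in $\tau$, and let $p_\tau$ be the probability that $r$ independent uniform elements of $\ZZ_C$ form the set $\tau$. Thus
\begin{equation}\label{eq:ptau}
p_\tau=\frac{r!}{C^r}\quad\text{if }|\tau|=r,\qquad\text{and}\qquad\sum_{\tau\subseteq S}p_\tau=\Big(\frac{|S|}{C}\Big)^r\quad\text{for }S\subseteq\ZZ_C .
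\end{equation}
Let $H$ be a family of non-empty subsets of $W$ of size at most $r$, again called edges. We say that $H$ is \emph{$(\kappa,D_0)$-typical} if:
\begin{itemize}
\item[(T1)] No edge contains another.
\item[(T2)] All but at most $D_0$ of the edges form a \emph{matching}, i.e., they are pairwise disjoint and have size $r$.
\item[(T3)] For each $\tau$, the number of edges of type $\tau$ is within $\kappa^{4/5}$ of $p_\tau\kappa$.
\end{itemize}

\section{Algorithm-Independent Converse Bound}

The lower bound is a direct consequence of known results.

\begin{theorem}\label{thm:conv}
Under the setup of Section \ref{sec:setup}, for any fixed $\eta>0$, every non-adaptive design with $t\le(1-\eta)\min\{t^*,N\}$ has $\pe\to1$ under every decoder.
\end{theorem}
\begin{proof}
Consider group testing with $N$ items, each defective independently with probability $q\le\frac12$, where $qN\to\infty$. Theorem 2.1 of \cite{BPS}, which builds on \cite{CGHL}, states that for any $\epsilon>0$, a non-adaptive strategy whose success probability is bounded away from zero must use at least $(1-\epsilon)\min\{t^*,N\}$ tests. Take the items to be the $r$-subsets of $V$. An edge detecting query on $X$ is the group test on the $r$-subsets of $X$, so the claim follows with $\epsilon=\eta/2$.
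\end{proof}

\section{Algorithmic Upper Bounds}

Our main result is that Theorem \ref{thm:conv} is tight.

\begin{theorem}\label{thm:main}
Under the setup of Section \ref{sec:setup}, for any fixed $\eta>0$, there exist a non-adaptive design and a decoder that achieve $\pe\to0$ with
\[
t\le\min\{(1+\eta)t^*,\ N\}
\]
tests and decoding time $\min\{N,\ \kbar^{1+2/\ln2}\}\polylog n$. Here $1+2/\ln2<3.89$.
\end{theorem}

Fix $\delta\in(0,1)$ with $(1+\delta)^2<1+\eta$. By passing to subsequences, it suffices to treat separately the \emph{dense case} $q>\kbar^{-\delta}$ and the \emph{sparse case} $q\le\kbar^{-\delta}$. Section \ref{sec:comp} handles the former. The latter contains the main difficulty. We solve a small instance in Section \ref{sec:coupled}, and reduce to such instances in Section \ref{sec:sublinear}.

\subsection{COMP Algorithm}\label{sec:comp}

With affine rounds, the COMP decoder declares an $r$-set to be an edge when all of its own tests are positive.

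\begin{theorem}\label{thm:comp}
Suppose that $q>\kbar^{-\delta}$ and $(1+\eta)t^*<N$. Then $\lceil(1+\delta)\log_2N\rceil$ rounds on $V$ with load $\kbar$ use at most $(1+\eta)t^*$ tests for large $n$, and COMP achieves $\pe\to0$.
\end{theorem}
\begin{proof}
Each round exposes a given non-edge with probability at least $\frac12-o(1)$, and a union bound completes the argument. See Appendix \ref{app:comp}.
\end{proof}

If instead $(1+\eta)t^*\ge N$, we test each $r$-set individually. Both decoders take time $N\polylog n$, and $N=\kbar/q<\kbar^2$. This proves Theorem \ref{thm:main} in the dense case.

\subsection{Spatially Coupled Algorithm}\label{sec:coupled}

We next recover a typical family $H$, given a list $\Lc\supseteq H$ of \emph{candidates}. Candidates are non-empty subsets of $W$ of size at most $r$.

\textbf{Colors and windows.} Let $w$ and $b$ be positive integers with $b$ a multiple of $w\cdot r!$, and write $(b)_r=b(b-1)\cdots(b-r+1)$. For $0\le i<w$, define
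\begin{equation}\label{eq:weights}
\rho=\frac{(b)_r}{b^r}\cdot\frac{\ln2}{w},\qquad a_i=\eu^{-i\rho}\in\big(\tfrac12,1\big],\qquad\lambda_i=\ln\frac{a_i}{a_i-\frac12}.
\end{equation}
Since $w$ divides $\binom br$, we can fix a map $\psi$ from the $r$-subsets of $[b]$ to $\{0,\dots,w-1\}$ that takes each value equally often.

Let $\chi$ assign a \emph{color} in $\{0,\dots,\Lambda-1\}$ to each type of size $r$. An injection $\phi:[b]\to\ZZ_C$ is a \emph{window} if $\chi(\phi(A))-\psi(A)$ is the same modulo $\Lambda$ for all $r$-sets $A\subseteq[b]$. We say that the type $\phi(A)$, and any set of nodes of that type, has \emph{position} $\psi(A)$ in this window. The \emph{seed types} are the non-empty types of size less than $r$, and the types of size $r$ with color less than $w$.

\begin{lemma}\label{lem:color}
For every $\epsilon\in(0,1)$, there exist $w$, $b$, $\Lambda>w$, $C$, $\chi$, and $\mu>0$ such that:
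\begin{itemize}
\item[(i)] $(b)_r\ge(1-\epsilon)b^r$ and $\frac1w\sum_{i=0}^{w-1}a_i\lambda_i\ge1-\epsilon$.
\item[(ii)] For each type $\tau$ of size $r$ and each $0\le i<w$, the number of windows in which $\tau$ has position $i$ lies in $[(1-\epsilon)\mu,(1+\epsilon)\mu]$.
\item[(iii)] There are at most $\frac\epsilon3(C/r)^r$ seed types.
\end{itemize}
\end{lemma}

The proof is in Appendix \ref{app:color}. All of these objects depend only on $\epsilon$ and $r$.

\textbf{Test design.} Given parameters $\kappa$ and $\Delta$, we perform two kinds of rounds:
\begin{itemize}
\item For each seed type $\tau$, we perform $\lceil3\Delta\rceil$ \emph{seed rounds} on $W_\tau$ with load $\kappa(r/C)^r$.
\item For each window $\phi$, we perform $R=\big\lceil\frac{(1+4\epsilon)\Delta}{(1-\epsilon)^2w\mu}\big\rceil$ \emph{main rounds} on $W_{\phi([b])}$ with load $\kappa(b/C)^r$.
\end{itemize}

\textbf{Decoder.} Consider a main round in which a candidate $e$ has position $i$. We say that $T(e)$ is \emph{explained} by a family $F$ if it contains a member of $F$ with position less than $i$. The \emph{score} $\sigma_F(e)$ is the sum of $\lambda_i$ over the main rounds in which $e$ has an own test that is not explained by $F$. Intuitively, $\lambda_i$ is the log-likelihood ratio carried by an unexplained positive outcome. Algorithm \ref{alg:coupled} uses these scores to decode one color at a time. Its constant $\gamma>0$ is fixed in Appendix \ref{app:coupled}.

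\begin{algorithm}[t]
\caption{Spatially coupled decoder}\label{alg:coupled}
\begin{algorithmic}[1]
\Require Candidate list $\Lc$, test design, outcomes
\State Call a candidate of seed type a \emph{survivor} if all of its own tests in the seed rounds of its type are positive.
\State Let $H_{\rm seed}$ be the set of inclusion-minimal survivors, and set $\Hhat=H_{\rm seed}$.
\State Let $\Lc'$ be the set of candidates of non-seed type that contain no member of $H_{\rm seed}$.
\State Call $e\in\Lc'$ \emph{eliminated} if one of its own tests in a main round is negative.
\For{$c=w,\dots,\Lambda-1$}
\State Add to $\Hhat$ every non-eliminated $e\in\Lc'$ whose type has color $c$ and for which $\sigma_{\Hhat}(e)\ge(1+2\epsilon)\Delta$.
\EndFor
\State \Return $H_{\rm seed}$, together with every non-eliminated $e\in\Lc'$ that has at least $\gamma\Delta$ own tests in main rounds containing no member of $\Hhat\setminus\{e\}$.
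\Statex (Abort if $\Hhat$ or the output ever has more than $2\kappa$ members.)
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:coupled}
Fix $\delta>0$, and let $\epsilon$ be sufficiently small in terms of $\delta$. Fix $D_0$, and suppose that $\kappa\to\infty$ and $\Delta/\ln\kappa\to\infty$. The following hold for all large $n$, uniformly in $W$, $H$, and $\Lc$. The design above has at most $(1+\delta)\kappa\Delta/\ln2$ tests. For every fixed $(\kappa,D_0)$-typical $H$ and fixed list $\Lc\supseteq H$ with $|\Lc|\le\eu^\Delta$, Algorithm \ref{alg:coupled} returns $H$ with probability at least $1-2^{-\Delta}$. Its running time is $|\Lc|\operatorname{poly}(\kappa,\Delta)$.
\end{theorem}
\begin{proof}
An edge gains about one nat of score per round, which separates it from $\eu^\Delta$ non-edges up to a bounded number of exceptions. The final step corrects these, using tests in which an edge appears alone. See Appendix \ref{app:coupled}.
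\end{proof}

The two terms in \eqref{eq:tstar} come from the two roles of $\Delta$ in this theorem: it bounds both the list size $\eu^\Delta$ and the failure probability $2^{-\Delta}$. Note also that the design does not depend on $\Lc$.

\section{Sublinear-Time Decoding}\label{sec:sublinear}

We now prove Theorem \ref{thm:main} in the sparse case $q\le\kbar^{-\delta}$. Let $C$ be the number of classes used in Theorem \ref{thm:coupled}, and set
\[
L=\ln\frac1q,\qquad\Delta_0=\log_2(\kbar L),\qquad J=\max\Big\{1,\Big\lfloor\frac{L}{\Delta_0}\Big\rfloor\Big\},\qquad\Delta=(1+\delta)\max\Big\{\frac LJ,\Delta_0\Big\}.
\]
For large $n$, we have $J\le L$ and $L/J<2\Delta_0$. Since $L\to\infty$, we also have
\begin{equation}\label{eq:JDelta}
J\Delta=(1+\delta)\max\{L,\Delta_0\}=(1+\delta+o(1))\max\{L,\log_2\kbar\}.
\end{equation}

\subsection{Proof Step 1 -- Covering by Small Subproblems}

Let $s_1$ be the least prime with $s_1^r\ge\kbar/\ln^2\kbar$, and map $V$ uniformly at random to $\FF_{s_1}^r$. The preimages of the $M=(1+o(1))s_1^r\le\kbar$ affine hyperplanes cover every $r$-subset of $V$. Each preimage has a binomial size with mean $n/s_1\ge\kbar^{\delta/r}$. By the Chernoff bound and a union bound, there is a map for which every preimage has size at most $n'=\lceil n/s_1+(n/s_1)^{2/3}\rceil$.

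Fix such a map, and pad the preimages to sets $U_1,\dots,U_M$ of size exactly $n'$. Each induced hypergraph $G[U_i]$ is Erd\H{o}s-R\'enyi with edge probability $q$, and its mean number of edges $\kappa=q\binom{n'}r$ satisfies
\begin{equation}\label{eq:kappa}
\kappa=(1+o(1))\ln^2\kbar,\qquad M\kappa=(1+o(1))\kbar.
\end{equation}
In particular, $\kappa\to\infty$ and $\Delta/\ln\kappa\to\infty$. Since $E$ is the union of the edge sets of the $G[U_i]$, it suffices to recover each of them with error probability $o(1/\kbar)$.

\subsection{Proof Step 2 -- Merging Nodes}

Fix one set $U_i$, label its nodes $0,\dots,n'-1$, and let $m=C\lceil(n')^{1/J}/C\rceil$. We have $1/q\le(n')^r=O(\kappa/q)$, and $L/J\ge\Delta_0$ whenever $J\ge2$. Hence
\begin{equation}\label{eq:m}
\kbar^{\delta}\le m^r=O(\kappa)\,\eu^{L/J},\qquad\text{and}\qquad m^r\ge\kbar^{1/\ln2}\ \text{ if }J\ge2.
\end{equation}
For $1\le j\le J$, let $\pi_j(v)=v\bmod m^j$, let $W_j=\pi_j(U_i)$, and let
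\[
H_j=\{\pi_j(e):e\text{ is an edge of }G[U_i]\}.
\]
The class of a node is its residue modulo $C$. Each $\pi_j$ preserves classes, because $C$ divides $m$. Since $m^J\ge n'$, the family $H_J$ is the edge set of $G[U_i]$.

\begin{lemma}\label{lem:typical}
Let $D_0=\lceil2r/\delta\rceil$. With probability $1-o(1/\kbar)$, all of $H_1,\dots,H_J$ are $(\kappa,D_0)$-typical.
\end{lemma}

The proof is in Appendix \ref{app:typical}.

\subsection{Proof Step 3 -- Decoding Level by Level}

For each $j$, we apply the design of Theorem \ref{thm:coupled} to $W_j$. A test $X\subseteq W_j$ is carried out by querying $\pi_j^{-1}(X)\subseteq U_i$, which is positive exactly when $X$ contains a member of $H_j$. All of these tests are fixed in advance.

The decoder runs Algorithm \ref{alg:coupled} for $j=1,\dots,J$ in turn. The list $\Lc_1$ consists of all non-empty subsets of $W_1$ of size at most $r$. For $j\ge2$, the list $\Lc_j$ consists of the subsets of $W_j$ of size at most $r$ whose reduction modulo $m^{j-1}$ was output at level $j-1$. Each output has at most $2\kappa$ members, and each node has at most $m$ lifts to the next level. By \eqref{eq:m},
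\begin{equation}\label{eq:list}
|\Lc_j|\le2\kappa(rm)^r=O(\kappa^2)\,\eu^{L/J}\le\eu^\Delta,
\end{equation}
where the last step uses $\Delta-L/J\ge\delta\Delta_0$ and $\Delta_0/\ln\kappa\to\infty$.

Condition on a hypergraph for which the conclusion of Lemma \ref{lem:typical} holds. Until the first error occurs, $\Lc_j$ equals the list built from the true family $H_{j-1}$. That list is determined by $G$ and contains $H_j$, so Theorem \ref{thm:coupled} applies to it. The probability of an error at some level is therefore at most
\[
J2^{-\Delta}\le L(\kbar L)^{-1-\delta}=o(1/\kbar).
\]
A union bound over the $M\le\kbar$ subproblems gives $\pe\to0$.

\subsection{Proof Step 4 -- Total Number of Tests and Decoding Time}

By \eqref{eq:tstar}, \eqref{eq:JDelta}, and \eqref{eq:kappa}, the number of tests is at most
\[
MJ\cdot(1+\delta)\frac{\kappa\Delta}{\ln2}=\big((1+\delta)^2+o(1)\big)t^*\le(1+\eta)t^*.
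\]
This is also less than $N$, since $t^*/N=O(q\ln\frac1q)\to0$ in the sparse case.

The quantities $J$, $\kappa$, and $\Delta$ are all at most polylogarithmic in $n$, so by \eqref{eq:list} the decoding time is $\kbar\,\eu^{L/J}\polylog n$. Finally,
\[
\eu^{L/J}\le\min\{\eu^L,\eu^{2\Delta_0}\}=\min\{1/q,\ (\kbar L)^{2/\ln2}\},
\]
which gives the stated time and completes the proof of Theorem \ref{thm:main}. \hfill$\square$

\section{Conclusion}

Theorems \ref{thm:conv} and \ref{thm:main} identify $\min\{t^*,N\}$ as the sharp threshold for non-adaptively learning Erd\H{o}s-R\'enyi graphs and uniform hypergraphs. For graphs, our decoder takes time $o(n^2)$ when $\theta\le\frac14$, and time $o(n)$ when $\theta\le\frac18$.

We have not achieved near-linear decoding time at the threshold. The scheme of \cite{Ta} is faster than ours but uses more tests, and it remains open whether $(1+\eta)t^*$ tests and time $\kbar^{1+o(1)}$ can be attained together. In addition, the constants in Lemma \ref{lem:color} are very large, so our design is of asymptotic rather than practical interest.

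\appendices

\section{Proof of Theorem \ref{thm:comp} (COMP Upper Bound)}\label{app:comp}

Since $N<\kbar^{1+\delta}$, the number of tests is at most $((1+\delta)^2+o(1))\kbar\log_2\kbar/\ln2\le(1+\eta)t^*$. Since $\kbar\log_2\kbar\le t^*<N$, we have $q\to0$. The prime used in each round satisfies $s=\Theta(nq^{1/r})$ and $s\ge n^{\Omega(1)}$.

With probability $1-o(1)$, we have $|E|\le(1+o(1))\kbar$, and for each $1\le i<r$, every set of $i$ nodes lies in at most $d_i=6qn^{r-i}+2r\log_2n$ edges. The second property follows from a union bound and the Chernoff bound $\PP[Z\ge z]\le2^{-z}$, valid for binomial $Z$ and $z\ge6\EE Z$. Condition on such a hypergraph. For any non-edge $e$,
\[
\sum_{f\in E}s^{-|f\setminus e|}\le\frac{|E|}{s^r}+\sum_{i=1}^{r-1}\binom ri\frac{d_i}{s^{r-i}}\le\ln2+o(1)+O\Big(q^{1/r}+\frac{\log n}{s}\Big)=\ln2+o(1).
\]
Every term on the left is at most $1/s$, so Lemma \ref{lem:round}(b) shows that $T(e)$ is negative with probability at least $\frac12-o(1)$. COMP never rejects an edge, and it accepts some non-edge with probability at most $N(\frac12+o(1))^{(1+\delta)\log_2N}\to0$.

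\section{Proof of Lemma \ref{lem:color} (Colors and Windows)}\label{app:color}

\textbf{Choice of $w$ and $b$.} Let $g(x)=2^{-x}\ln\frac1{1-2^{x-1}}$, which is continuous and non-negative on $[0,1)$. Substituting $y=2^{1-x}$ gives
\[
\int_0^1g(x)\,dx=\frac1{2\ln2}\int_1^2\ln\frac y{y-1}\,dy=1.
\]
By Fatou's lemma, we can choose $w$ such that $\frac1w\sum_{i=0}^{w-1}g(i/w)>1-\epsilon$. As $b\to\infty$, we have $(b)_r/b^r\to1$ and $a_i\lambda_i\to g(i/w)$. Hence (i) holds for a large enough multiple $b$ of $w\cdot r!$.

\textbf{Choice of $\Lambda$, $C$, and $\chi$.} Fix $\Lambda\ge12r^rw/\epsilon$, and color the types of size $r$ independently and uniformly. In the rest of this proof, asymptotics are as $C\to\infty$.

With probability $1-o(1)$, at most $2wC^r/\Lambda$ types have color less than $w$. There are at most $rC^{r-1}$ non-empty types of size less than $r$. Thus (iii) holds with probability $1-o(1)$.

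For (ii), fix $\tau$ and $i$, condition on $\chi(\tau)$, and let $Z$ be the number of windows in which $\tau$ has position $i$. There are $\frac1w\binom br\,r!\,(C-r)_{b-r}$ injections that map some $r$-set $A$ with $\psi(A)=i$ onto $\tau$. Each is a window with probability $\Lambda^{1-\binom br}$. Hence $\mu=\EE Z=\Theta(C^{b-r})$ does not depend on $\tau$, $i$, or $\chi(\tau)$.

For $1\le u\le r$, there are $O(C^u)$ types $\tau'$ of size $r$ with $|\tau'\setminus\tau|=u$. Recoloring one of them affects only injections whose image contains $\tau\cup\tau'$, so it changes $Z$ by $O(C^{b-r-u})$. The squares of these changes sum to $O(C^{2(b-r)-1})$, and McDiarmid's inequality gives $\PP[|Z-\mu|>\epsilon\mu]\le\eu^{-\Omega(C)}$. A union bound over the $O(C^r)$ pairs $(\tau,i)$ shows that (ii) holds with probability $1-o(1)$. A suitable coloring therefore exists for large $C$.

\section{Proof of Theorem \ref{thm:coupled} (Spatially Coupled Upper Bound)}\label{app:coupled}

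Throughout, $H$ and $\Lc$ are fixed, probabilities refer to the design, and all $o(\cdot)$ terms are uniform in $W$, $H$, $\Lc$, and the candidates considered. By (T3), $|H|=(1+o(1))\kappa=\eu^{o(\Delta)}$.

\subsection{Number of Tests and Running Time}

Each window gives a position to exactly $\binom br$ types. By Lemma \ref{lem:color}(ii), the number of windows is at most
\[
(1+\epsilon)w\mu\binom Cr\Big/\binom br\le(1+\epsilon)w\mu\frac{C^r}{(b)_r}.
\]
Together with parts (i) and (iii), this shows that the seed and main rounds use at most
\[
\Big(\epsilon+\frac{(1+\epsilon)(1+4\epsilon)}{(1-\epsilon)^3}+o(1)\Big)\frac{\kappa\Delta}{\ln2}
\]
tests in total. This is at most $(1+\delta)\kappa\Delta/\ln2$ for small $\epsilon$.

There are at most $B\Delta$ main rounds, for a constant $B$ depending only on $\epsilon$ and $r$. Each type of size $r$ has each position in at least $\frac{(1+4\epsilon)\Delta}{(1-\epsilon)w}$ of them. By Lemma \ref{lem:color}(i), for every candidate $e$ with a type of size $r$,
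\begin{equation}\label{eq:mean}
\#\{\text{main rounds containing }e\}\ge(1+4\epsilon)\Delta,\qquad\sum_{\text{main rounds containing }e}a_i\lambda_i\ge(1+4\epsilon)\Delta,
\end{equation}
where $i$ denotes the position of $e$ in the round.

Each candidate has $O(\Delta)$ own tests, and the decoder compares each of them with $O(\kappa)$ sets. Minimal survivors are found by looking up the at most $2^r$ subsets of each survivor in a sorted list. This gives the stated running time.

\subsection{The Seed}

Let $e$ be a candidate of seed type $\tau$ that contains no edge. By (T3) and \eqref{eq:ptau}, the set $W_\tau$ contains at most $(1+o(1))\kappa(r/C)^r\le(1+o(1))s^r\ln2$ edges, where $s$ is the prime of the seed rounds. By (T2), all but $D_0+r$ of these have size $r$ and are disjoint from $e$. Lemma \ref{lem:round}(b) shows that $T(e)$ is negative with probability at least $\frac12-o(1)$ in each seed round for $\tau$. Thus some such $e$ survives with probability at most
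\[
\eu^\Delta\big(\tfrac12+o(1)\big)^{3\Delta}=o(2^{-\Delta}).
\]

Otherwise, the survivors are exactly the candidates of seed type that contain an edge. A proper non-empty subset of a candidate has size less than $r$, so it has seed type. By (T1), the minimal survivors are then exactly the edges of seed type.

From now on, $H_{\rm seed}$ and $\Lc'$ denote the deterministic sets obtained when this step succeeds. By (T1), $H\setminus H_{\rm seed}\subseteq\Lc'$. No member of $\Lc'$ contains an edge other than possibly itself.

\subsection{A Single Main Round}

In a main round, the own test of $e\in\Lc'$ is in one of three states. It is \emph{explained} if it is explained by $H$, \emph{clear} if it contains no edge other than possibly $e$, and \emph{noisy} otherwise.

\begin{lemma}\label{lem:states}
Fix $D$. Let $e_1,\dots,e_u\in\Lc'$ be distinct, with $u\le D$, and suppose that they have positions $i_1,\dots,i_u$ in a given main round. The joint law of the states of their own tests is within $o(1)$ in total variation of a product law. Under that law, $T(e_\ell)$ is explained, clear, and noisy with probabilities $1-a_{i_\ell}$, $\frac12$, and $a_{i_\ell}-\frac12$, respectively.
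\end{lemma}
\begin{proof}
Let $S=\bigcup_\ell e_\ell$. Call an edge inside the node set of the round \emph{generic} if it belongs to the matching in (T2) and is disjoint from $S$. At most $D_0+rD$ edges inside this node set are not generic. By Lemma \ref{lem:round}(a), with probability $1-O(1/s)$, the hyperplanes of $e_1,\dots,e_u$ are distinct, and no $T(e_\ell)$ contains a non-generic edge other than $e_\ell$. We may therefore ignore the non-generic edges and condition on values of $h$ on $S$ that give distinct hyperplanes.

The generic edges are then placed independently. Each lies in a given $T(e_\ell)$ with probability $s^{-r}$. It lies in two given own tests with probability at most $s^{-2r}$, because distinct hyperplanes share at most $s^{r-2}$ points. By (T3), \eqref{eq:ptau}, and \eqref{eq:weights}, there are $(1+o(1))s^r\ln2$ generic edges, of which $(1+o(1))\rho s^r$ have any given position.

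For each $\ell$, impose one of three requirements on $T(e_\ell)$: none, that it is not explained, or that it is clear. If a generic edge $f$ is thereby barred from $u_f$ of the tests, then all of the requirements hold with probability
\[
\prod_f\big(1-u_fs^{-r}+O(s^{-2r})\big)=\exp\Big(-s^{-r}\sum_fu_f\Big)+o(1)=\prod_{\ell=1}^uy_\ell+o(1).
\]
Here $y_\ell$ equals $1$, $a_{i_\ell}$, or $\frac12$ for the three requirements, respectively. These probabilities determine the joint law by inclusion-exclusion.
\end{proof}

There are $O(\Delta)$ main rounds, and they are independent. Consequently, when we take the expectation of a product over rounds of bounded non-negative functions of the states, each with limiting mean bounded away from zero, we may use the product law at the cost of a factor $\eu^{o(\Delta)}$.

\subsection{Three High-Probability Events}

Call $e\in\Lc'$ \emph{doubtful} if it is an edge with $\sigma_H(e)\le(1+3\epsilon)\Delta$, or a non-eliminated non-edge with $\sigma_H(e)\ge(1+\epsilon)\Delta$. Let $\lambda=\max_i\lambda_i$, and let $\gamma>0$ be a small constant chosen below. Set
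\[
D=\Big\lceil\max\Big\{\frac1\epsilon,\frac{B\lambda^2}{\epsilon^2}\Big\}\Big\rceil,\qquad\zeta=\frac{\min\{\epsilon/\lambda,\gamma\}}{2D}.
\]
We show that each of the following fails with probability $o(2^{-\Delta})$:
\begin{itemize}
\item[(E1)] Fewer than $2D$ candidates are doubtful.
\item[(E2)] Every edge in $\Lc'$ has at least $2\gamma\Delta$ clear own tests.
\item[(E3)] For all distinct $e,f\in\Lc'$, there are at most $\zeta\Delta$ main rounds in which $f\subseteq T(e)$.
\end{itemize}

\textbf{Proof of (E1).} First fix $D$ distinct non-edges in $\Lc'$. Assign to each of their own tests in main rounds the value $1$ if it is explained, $\eu^{\lambda_i}$ if it is noisy, and $0$ if it is clear. Let $Z$ be the product of all these values. Under the product law, each value has mean
\[
(1-a_i)+(a_i-\tfrac12)\eu^{\lambda_i}=1,
\]
so $\EE Z\le\eu^{o(\Delta)}$. A clear own test of a non-edge is negative. Hence, if all $D$ non-edges are doubtful, then none has a clear own test and $Z\ge\eu^{D(1+\epsilon)\Delta}$. By Markov's inequality and a union bound over at most $\eu^{D\Delta}$ choices, there are $D$ doubtful non-edges with probability at most $\eu^{-\epsilon D\Delta+o(\Delta)}=o(2^{-\Delta})$.

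Next fix $D$ distinct edges in $\Lc'$, and let $\Sigma$ be the sum of their scores $\sigma_H$. Under the product law, $\Sigma$ is a sum of at most $DB\Delta$ independent terms in $[0,\lambda]$. By \eqref{eq:mean}, its mean is at least $D(1+4\epsilon)\Delta$. For any fixed $y>0$, Hoeffding's lemma and Markov's inequality give
\[
\PP[\Sigma\le D(1+3\epsilon)\Delta]\le\exp\Big(D\Delta\Big(-y\epsilon+\frac{y^2B\lambda^2}{8}\Big)+o(\Delta)\Big).
\]
With $y=4\epsilon/(B\lambda^2)$, this is at most $\eu^{-2\Delta+o(\Delta)}$. There are only $|H|^D=\eu^{o(\Delta)}$ choices of the edges, so there are $D$ doubtful edges with probability $o(2^{-\Delta})$.

\textbf{Proof of (E2).} By \eqref{eq:mean}, an edge in $\Lc'$ has at least $\nu=\lceil(1+4\epsilon)\Delta\rceil$ own tests in main rounds. By Lemma \ref{lem:states}, these are clear independently, each with probability $\frac12+o(1)$. Among the first $\nu$ of them, fewer than $2\gamma\Delta$ are clear with probability at most
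\[
\big(\tfrac12+o(1)\big)^\nu\sum_{j\le2\gamma\nu}\binom\nu j\le\big(\tfrac12+o(1)\big)^\nu\Big(\frac{\eu}{2\gamma}\Big)^{2\gamma\nu}\le2^{-(1+\epsilon)\Delta},
\]
provided that $\gamma$ is small enough in terms of $\epsilon$. We fix such a $\gamma$. A union bound over the $\eu^{o(\Delta)}$ edges gives the claim.

\textbf{Proof of (E3).} By Lemma \ref{lem:round}(a), we have $f\subseteq T(e)$ with probability at most $1/s$ in each round. A union bound over $e$, $f$, and the set of offending rounds bounds the failure probability by $\eu^{2\Delta}2^{B\Delta}s^{-\zeta\Delta}$. This is $o(2^{-\Delta})$, because $s\to\infty$.

\subsection{Correctness of the Decoder}

Assume that the seed is decoded correctly and that (E1)--(E3) hold. This has probability at least $1-2^{-\Delta}$ for large $n$.

We first show, by induction on $c$, that every candidate misclassified in the loop is doubtful. Let $e\in\Lc'$ have a type of color $c\ge w$. In a window where $e$ has position $i<w$, the types with smaller positions have colors $c-i,\dots,c-1$. These colors are seed colors or have already been processed. The scores $\sigma_{\Hhat}(e)$ and $\sigma_H(e)$ can therefore receive different contributions from a round only if $T(e)$ contains a previously misclassified candidate. By the induction hypothesis, (E1), and (E3),
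\[
|\sigma_{\Hhat}(e)-\sigma_H(e)|<2D\cdot\zeta\Delta\cdot\lambda\le\epsilon\Delta.
\]
Edges are never eliminated, so comparing with the threshold $(1+2\epsilon)\Delta$ classifies $e$ correctly unless it is doubtful. This completes the induction.

After the loop, $\Hhat$ and $H$ differ in fewer than $2D$ members, all of which lie in $\Lc'$. By (E3), each $e\in\Lc'$ has fewer than $2D\zeta\Delta\le\gamma\Delta$ own tests in main rounds that contain a misclassified candidate other than $e$. Call these tests \emph{spoiled}. There are two cases:
\begin{itemize}
\item Suppose that $e$ is an edge. By (E2), it has at least $\gamma\Delta$ own tests that are clear and not spoiled. These contain no member of $\Hhat\setminus\{e\}$, so $e$ is returned.
\item Suppose that $e$ is a non-edge that is not eliminated. Then each of its own tests in a main round contains an edge, and that edge belongs to $\Hhat$ unless the test is spoiled. Fewer than $\gamma\Delta$ of these tests avoid $\Hhat\setminus\{e\}$, so $e$ is not returned.
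\end{itemize}
The output is therefore $H$. The decoder does not abort, since $|H|+2D\le2\kappa$ for large $n$.

\section{Proof of Lemma \ref{lem:typical} (High Probability Typicality)}\label{app:typical}

In this appendix, edges are those of $G[U_i]$. Each residue class modulo $m$ contains at most $2n'/m$ nodes, and $q(n')^r=O(\kappa)$.

\textbf{Property (T1).} Consider ordered pairs of distinct edges $e,f$ with $\pi_1(f)\subseteq\pi_1(e)$. If $J=1$, then $\pi_1$ is injective and there are no such pairs. If $J\ge2$, then by \eqref{eq:m} their expected number is at most
\[
\kappa\cdot q\Big(\frac{2rn'}m\Big)^r=O\Big(\frac{\kappa^2}{m^r}\Big)=O\big(\kappa^2\kbar^{-1/\ln2}\big)=o(1/\kbar).
\]
Suppose that there is no such pair. Since $\pi_1$ factors through $\pi_j$, we have $\pi_j(f)\not\subseteq\pi_j(e)$ for all $j$ and all distinct edges $e,f$. Thus each $\pi_j$ is injective on the edges, and each $H_j$ satisfies (T1).

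\textbf{Property (T2).} Let $\mathcal M$ be a maximal family of disjoint edges whose nodes are all distinct modulo $m$. Its image under every $\pi_j$ is a matching. By maximality, each edge outside $\mathcal M$ either has two congruent nodes, or shares a residue with an edge of $\mathcal M$.

Suppose that at least $D_0$ edges lie outside $\mathcal M$. Then, for some $0\le u\le D_0$, there are $u$ distinct edges and $D_0$ further distinct edges, each of which has two congruent nodes or shares a residue with one of the first $u$. Given the first $u$ edges, there are $O((n')^r/m)$ possibilities for each further edge. The expected number of such configurations is at most
\[
\sum_{u=0}^{D_0}\kappa^u\,O(\kappa/m)^{D_0}=O(\kappa^2/m)^{D_0}\le\kbar^{-2+o(1)},
\]
where we used $m\ge\kbar^{\delta/r}$ and $D_0\ge2r/\delta$. Hence (T2) holds for all $j$ with probability $1-o(1/\kbar)$.

\textbf{Property (T3).} The class sizes differ by at most one. The number of edges of type $\tau$ is therefore binomial with mean $p_\tau\kappa+O(\kappa/n')=p_\tau\kappa+o(1)$. By the Chernoff bound and \eqref{eq:kappa}, it differs from $p_\tau\kappa$ by more than $\kappa^{4/5}$ with probability at most
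\[
\exp\big(-\Omega(\kappa^{3/5})\big)=\exp\big(-\Omega(\ln^{6/5}\kbar)\big)=o(1/\kbar).
\]
The number of types is constant. Each $\pi_j$ preserves types and, on the event used for (T1), is injective on the edges. Thus (T3) holds for every $H_j$, and the lemma follows.

\end{document}
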